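\documentclass[reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conditions}[thm]{Periodicity Conditions}
\newtheorem*{thm*}{Theorem}

\title{Minimal Tori in $S^3$ from Real Branch Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Carberry's theorem that, in every genus $g>0$, countably many spectral curves yield minimal immersions of rectangular tori into $S^3$. We work with the symmetric spectral curves whose branch points, other than $0$ and $\infty$, are real and positive, and show that
\begin{enumerate}
\item the period map of this family is a local diffeomorphism at every point;
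\item a countable dense subset of the family satisfies Hitchin's periodicity conditions.
\end{enumerate}
The proof uses no degeneration, no asymptotic expansion and no induction, and it treats odd and even genera together. It rests on the observation that the zeros of the two relevant differentials interlace.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We give a short proof that rectangular tori admit minimal immersions into $S^3$ of every spectral genus. The setting is Hitchin's correspondence \cite{Hitchin}. It encodes a minimal torus which is linearly full, i.e.\ not contained in a great 2-sphere, by a hyperelliptic {\bf spectral curve} $\Sigma$, two meromorphic differentials on $\Sigma$, and a line bundle. The arithmetic genus of $\Sigma$ is called the {\bf spectral genus}. To construct tori in this way one has to satisfy the {\bf periodicity conditions}, which require certain integrals of the two differentials to be integers. Carberry \cite{Carberry} proved that this can be done in every genus.

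\begin{thm*}[{\bf\ref{thm:main}}]
Let $g$ be a positive integer. There is a countably infinite set of spectral curves of genus $g$, each of which yields a linearly full minimal immersion of a rectangular torus into $S^3$.
\end{thm*}

As she observed, it follows that minimal tori in $S^3$ occur in families of every dimension, and that each spectral genus is realised on a dense set of rectangular tori (Corollaries~\ref{cor:families} and~\ref{cor:conftype}).

The periodicity conditions say that a period map takes a rational value, so the problem is to find a curve at which this map has invertible differential. Earlier proofs find such a curve by induction on the genus, opening double points at each step. This was the method of Ercolani, Kn\"orrer and Trubowitz \cite{EKT} and of Jaggy \cite{Jaggy} for constant mean curvature tori in $\R^3$; see Ogilvie \cite{Ogilvie} for a recent account. In \cite{Carberry} the induction step needs asymptotic expansions for the first and second derivatives of the periods, together with an auxiliary hypothesis which is propagated by a linear fractional transformation. Odd and even genera are handled separately there, with further details in \cite{thesis}.

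The closest work to ours is that of Carberry and Schmidt \cite{CS}. They prove that the spectral curves of tori of any given constant mean curvature in $S^3$ are dense among the smooth spectral curves of planes. This gives minimal tori of every spectral genus, though it does not provide rectangular ones. They show that their period map has invertible differential provided that the two differentials have no common zero and that a certain sum of residues is non-zero. Both conditions are then shown to hold generically, again by opening double points inductively.

Our contribution is a choice of curves for which no genericity argument is needed. As in \cite{EKT, Carberry} we impose the symmetry $\lambda\mapsto\lambda^{-1}$ and pass to two quotient curves, which are double covers of the plane of $x=\lambda+\lambda^{-1}$. Where \cite{Carberry} adds branch points in complex conjugate pairs, we take them all {\bf real}:
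\[
2<x_1<\dots<x_g .
\]
The intervals $(2,x_1),(x_1,x_2),\dots,(x_{g-1},x_g)$ then contain, alternately, a zero of one differential and a zero of the other, and there are no further zeros. So the differentials have no zero in common. A vector in the kernel of the differential of the period map produces a polynomial of degree at most $g+1$ with $g+2$ roots, and from these two facts the vector must vanish.

The passage from a kernel vector to a polynomial identity is the standard device of Whitham, or isoperiodic, deformations \cite{GS}, and we use it as in \cite[Section 3]{CS}. That a normalised differential has one zero in each gap is classical in the spectral theory of Hill's equation; see for example \cite{MO}. There is also a parallel, for a single differential, in the density of finite unions of intervals with rational harmonic measures \cite{Bogatyrev, Totik}. We prove what we need of these ideas. Beyond textbook material, the only result we quote is Hitchin's correspondence.

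Carberry asks whether her period map has invertible differential everywhere. Theorem~\ref{thm:period} establishes the corresponding statement for the curves considered here. It says nothing about curves with non-real branch points, nor about her question of exactly which rectangular tori occur in a given spectral genus.

Section 2 states the part of Hitchin's correspondence that we use. Section 3 contains the theorem and its corollaries, and Section 4 contains the proof.

\section{Background: Spectral Data of Minimal Tori}

A harmonic map from a torus to $S^3\cong SU(2)$ determines a family of flat connections, parameterised by $\lambda\in\C^*$ and trivial at $\lambda=\pm1$. The eigenvalues $\mu,\nu$ of the holonomies around two generators of the fundamental group are functions on the spectral curve, which is a double cover of the $\lambda$-sphere. We need only the converse construction, and only for conformal maps and smooth curves.

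\begin{defn}[Spectral Data]\label{def:data}
Spectral data of genus $g$ consist of a curve $\Sigma$ and two differentials $\Theta,\Psi$ with the following properties.
\begin{enumerate}
\item $\Sigma$ is the compact hyperelliptic curve $\eta^2=\lambda a(\lambda)$, where $a$ is a polynomial of degree $2g$ with distinct non-zero roots, and $\lambda^{-g}a(\lambda)>0$ for $|\lambda|=1$. We write $P_0,P_\infty$ for its points over $\lambda=0,\infty$, and
\[
\sigma(\lambda,\eta)=(\lambda,-\eta),\qquad
\rho(\lambda,\eta)=\bigl(\bar\lambda^{-1},\,\bar\lambda^{-(g+1)}\bar\eta\bigr)
\]
for its hyperelliptic involution and real structure.
\item $\Theta$ and $\Psi$ have double poles without residue at $P_0$ and $P_\infty$, and are holomorphic elsewhere.
\item $\sigma^*\Theta=-\Theta$, $\sigma^*\Psi=-\Psi$, $\rho^*\Theta=\bar\Theta$ and $\rho^*\Psi=\bar\Psi$.
\item The ratio $\tau=(\Psi/\Theta)(P_0)$ of the principal parts is not real.
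\end{enumerate}
\end{defn}

\begin{conditions}\label{periodicity}
There are holomorphic functions $\mu,\nu:\Sigma\setminus\{P_0,P_\infty\}\to\C^*$ such that
\begin{enumerate}
\item $d\log\mu=2\pi i\,\Theta$, $d\log\nu=2\pi i\,\Psi$ and $\mu\,\sigma^*\mu=\nu\,\sigma^*\nu=1$;
\item $\mu=\nu=1$ at the four points over $\lambda=\pm1$.
\end{enumerate}
\end{conditions}

The following is contained in Theorems 8.1 and 8.20 of \cite{Hitchin}; see also the summary in \cite[Section 2]{CO}.

\begin{thm}[Hitchin]\label{thm:Hitchin}
Let $(\Sigma,\Theta,\Psi)$ be spectral data of genus $g$ satisfying the Periodicity Conditions~\ref{periodicity}. The line bundles of degree $g+1$ on $\Sigma$ which are quaternionic with respect to $\sigma\rho$ form a non-empty family of real dimension $g$. Each of them determines a linearly full conformal harmonic map
\[
f:\C/(\Z+\tau\Z)\to S^3,
\]
unique up to $SO(4)$, whose associated curve, differentials and line bundle are the given ones.
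\end{thm}

Such a map $f$ is a minimal immersion. Indeed its Hopf differential is holomorphic, and is not identically zero because $f$ is linearly full. On a torus it therefore has no zeros, whereas it would vanish at a branch point of $f$. The torus is rectangular when $\tau$ is purely imaginary.

\section{Statement of Results}

The theorem and the two corollaries below are due to Carberry \cite{Carberry}; what is new is the proof of the theorem. As in her paper, we exhibit a countably infinite set of curves and do not claim to list them all. Our curves are smooth, so their arithmetic and geometric genera agree.

\begin{thm}\label{thm:main}
Let $g$ be a positive integer. There is a countably infinite set of spectral curves of genus $g$, each of which yields a linearly full minimal immersion of a rectangular torus into $S^3$.
\end{thm}

\begin{corollary}\label{cor:families}
Let $n\geq0$. Linearly full minimal immersions of rectangular tori into $S^3$ occur in countably many families of real dimension $n$, the domain being constant in each family.
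\end{corollary}

\begin{proof}
Take $g=n+2$. For each curve of Theorem~\ref{thm:main}, varying the line bundle in Theorem~\ref{thm:Hitchin} gives a $g$-dimensional family of immersions of one torus. Translations of the torus account for two of these dimensions.
\end{proof}

\begin{corollary}\label{cor:conftype}
Let $g>0$. The rectangular tori which have a linearly full minimal immersion into $S^3$ of spectral genus $g$ are dense among all rectangular tori.
\end{corollary}

\begin{proof}
For positive integers $k,l$, replacing $(\Theta,\Psi,\mu,\nu)$ by $(k\Theta,l\Psi,\mu^k,\nu^l)$ preserves all the conditions of Section 2 and multiplies $\tau$ by $l/k$.
\end{proof}

To prove Theorem~\ref{thm:main} we define a family of curves $\Sigma(p)$, indexed by an open set $M_g\subset\R^g$, and a period map $\phi:M_g\to\R^g$. We show that $\phi$ is a local diffeomorphism (Theorem~\ref{thm:period}), and then check that $\Sigma(p)$ yields a rectangular minimal torus whenever $\phi(p)$ is rational (Lemma~\ref{lem:tori}).

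\section{Proofs}

\subsection{The Curves and their Differentials}

Fix $g>0$ and let
\[
M_g=\{p=(x_1,\dots,x_g)\in\R^g:\ 2<x_1<\dots<x_g\}.
\]
For $p\in M_g$ put $x_{-1}=-2$, $x_0=2$, and
\[
I_j=(x_{j-1},x_j)\quad(j=0,\dots,g),\qquad A(x)=\prod_{j=1}^g(x_j-x).
\]
Our spectral curve will be
\begin{equation}\label{eq:Sigma}
\Sigma(p):\quad\eta^2=\lambda^{g+1}A(\lambda+\lambda^{-1}).
\end{equation}
Until Section~\ref{sec:tori} we work on its two quotients, the compact curves $Y_\pm$ given by $y_\pm^2=R_\pm(x)$, where
\[
(R_+,R_-)=
\begin{cases}
\bigl(A,\ (4-x^2)A\bigr)&\text{for $g$ odd},\\
\bigl((2+x)A,\ (2-x)A\bigr)&\text{for $g$ even}.
\end{cases}
\]
In both cases $R_\pm$ has simple roots and odd degree $2n_\pm+1$, where
\[
n_+=\lfloor g/2\rfloor,\qquad n_-=\lceil g/2\rceil,\qquad n_++n_-=g .
\]
In particular $Y_\pm$ has a single point $\infty$ over $x=\infty$, which we count among its branch points. The signs of $R_\pm$ are also the same in both cases:
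\[
\begin{array}{c|cccccc}
 &I_0&I_1&I_2&I_3&I_4&\cdots\\ \hline
R_+&+&+&-&+&-&\cdots\\
R_-&+&-&+&-&+&\cdots
\end{array}
\]
Call $I_j$ a {\bf gap} of $Y_\pm$ if $R_\pm<0$ on $I_j$. Then $Y_\pm$ has $n_\pm$ gaps, and each of $I_1,\dots,I_g$ is a gap of exactly one of the two curves.

\begin{lem}\label{lem:interlace}
For each sign there is a unique real polynomial $B_\pm$ of degree at most $n_\pm$ such that
\[
\int_{I_0}\frac{B_\pm\,dx}{\sqrt{|R_\pm|}}=1,\qquad
\int_{I_j}\frac{B_\pm\,dx}{\sqrt{|R_\pm|}}=0\quad\text{for every gap $I_j$ of $Y_\pm$}.
\]
It has degree exactly $n_\pm$, and all its roots lie in the gaps of $Y_\pm$. Hence $B_+$ and $B_-$ are coprime, and neither vanishes at any of $x_{-1},\dots,x_g$.
\end{lem}

\begin{proof}
If a real polynomial has integral zero against a positive weight on an open interval, then it has a root in that interval. So a polynomial of degree at most $n_\pm$ for which all $n_\pm+1$ of the integrals vanish is zero. The square linear system for the coefficients of $B_\pm$ therefore has a unique solution. This solution is non-zero and has a root in each of the $n_\pm$ gaps, so it has degree $n_\pm$ and no other roots.
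\end{proof}

Set
\[
\Omega_\pm=\frac{B_\pm(x)\,dx}{y_\pm}.
\]
This differential is holomorphic on $Y_\pm\setminus\{\infty\}$. Since $\deg B_\pm=n_\pm$, it has a double pole at $\infty$, and this pole has no residue as it is the only one.

\subsection{The Period Map}

Define $\phi=(\phi_1,\dots,\phi_g):M_g\to\R^g$ by the integrals that Lemma~\ref{lem:interlace} does not prescribe:
\[
\phi_j=\int_{I_j}\frac{B_+\,dx}{\sqrt{R_+}}\quad(j\text{ odd}),\qquad
\phi_j=\int_{I_j}\frac{B_-\,dx}{\sqrt{R_-}}\quad(j\text{ even}).
\]
The substitution $x=(1-s)x_{j-1}+sx_j$ turns each integral $\int_{I_j}x^k|R_\pm|^{-1/2}dx$ into one of the form $\int_0^1h(s,p)\,s^{-\alpha}(1-s)^{-\beta}ds$, with $\alpha,\beta\in\{0,\frac12\}$ and $h$ smooth on $[0,1]\times M_g$. Hence $B_\pm$ and $\phi$ depend smoothly on $p$.

By a {\bf period path} we mean a path in $Y_\pm\setminus\{\infty\}$ which either is closed or has both endpoints over $\{-2,2\}$. A period path which avoids the branch points can be continued to nearby values of $p$ by keeping its projection to the $x$-plane fixed.

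\begin{lem}\label{lem:paths}
For every period path $\gamma$ in $Y_\pm$ there are integers $m_0,\dots,m_g$ such that
\[
\int_\gamma\Omega_\pm=m_0+m_1\phi_1+\dots+m_g\phi_g .
\]
If $\gamma$ avoids the branch points, the same integers serve for all nearby $p$.
\end{lem}

\begin{proof}
All the roots of $R_\pm$ lie in the segment $[-2,x_g]$. The straight-line deformation retraction of the $x$-plane onto this segment therefore lifts to one of $Y_\pm\setminus\{\infty\}$ onto a graph, whose edges are the lifts of $I_0,\dots,I_g$. So $\gamma$ can be deformed to a chain of edges without changing the integral. Up to sign, the integral of $\Omega_\pm$ along a lift of $I_j$ is $1$ if $j=0$, is $0$ if $I_j$ is a gap, and is $\phi_j$ otherwise.

A small motion of $x_1,\dots,x_g$ is induced by an isotopy of the plane which preserves the real axis and is supported near these points, away from the projection of $\gamma$. Its lift carries edges to edges and $\gamma$ to its continuation, so the same chain of edges can be used.
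\end{proof}

\begin{thm}\label{thm:period}
The differential of $\phi$ is invertible at every point of $M_g$.
\end{thm}

\begin{proof}
Let $(\dot x_1,\dots,\dot x_g)$ lie in the kernel of $d\phi_p$, and put $\dot x_{-1}=\dot x_0=0$. A dot will denote the derivative in this direction with $x$ held fixed. We claim that there are polynomials $C_\pm$ with
\begin{equation}\label{eq:C}
\deg C_\pm\leq n_\pm+1,\qquad C_\pm(x_j)=-\dot x_j\,B_\pm(x_j)\quad(j=-1,0,\dots,g).
\end{equation}

To prove the claim, fix a sign and drop it from the notation. The differential
\begin{equation}\label{eq:dot}
\dot\Omega=\Bigl(\dot B+\frac B2\sum_{j=1}^g\frac{\dot x_j}{x-x_j}\Bigr)\frac{dx}{y}
\end{equation}
is odd under $y\mapsto-y$. Its poles lie at branch points of $Y$ and have order at most two. Since $\dot\phi=0$, differentiating the formula of Lemma~\ref{lem:paths} gives
\begin{equation}\label{eq:zero}
\int_\gamma\dot\Omega=0\quad\text{for every period path $\gamma$ avoiding the branch points.}
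\end{equation}
Taking $\gamma$ closed, we see that $\dot\Omega=dF$ for a meromorphic function $F$ on $Y$, whose poles are simple and lie at branch points. Choose the constant of integration so that $F$ is odd. Then $C=yF$ is a rational function of $x$ with no finite poles, and it is $O(|x|^{n+1})$ at infinity. Thus $C$ is a polynomial of degree at most $n+1$, and
\begin{equation}\label{eq:dF}
\dot\Omega=d\Bigl(\frac Cy\Bigr)=\Bigl(C'-\frac C2\,\frac{R'}{R}\Bigr)\frac{dx}{y}.
\end{equation}
If $x_j$ is a root of $R$, then comparing the residues at $x_j$ of the coefficients of $dx/y$ in \eqref{eq:dot} and \eqref{eq:dF} gives $C(x_j)=-\dot x_jB(x_j)$. If $x_j$ is not a root of $R$, then $x_j\in\{-2,2\}$, and by \eqref{eq:zero} the function $F$ takes equal values at the two points over $x_j$. As $F$ is odd these values are zero, so $C(x_j)=0=-\dot x_jB(x_j)$. This proves \eqref{eq:C}.

By \eqref{eq:C}, the polynomial $C_+B_--C_-B_+$ has degree at most $n_++n_-+1=g+1$ and vanishes at the $g+2$ points $x_{-1},\dots,x_g$. Hence
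\[
C_+B_-=C_-B_+ .
\]
By Lemma~\ref{lem:interlace}, $B_+$ is coprime to $B_-$ and has degree $n_+$, so $C_+=vB_+$ for a polynomial $v$ of degree at most one. Since $B_+(x_j)\neq0$, equation \eqref{eq:C} gives $v(x_j)=-\dot x_j$ for all $j$. In particular $v(-2)=v(2)=0$. Therefore $v=0$, and $\dot x_1=\dots=\dot x_g=0$.
\end{proof}

\subsection{From Rational Periods to Tori}\label{sec:tori}

It remains to pull $\Omega_\pm$ back to $\Sigma(p)$ and verify the conditions of Section 2.

\begin{lem}\label{lem:tori}
If $\phi(p)\in\Q^g$, then $\Sigma=\Sigma(p)$ carries spectral data of genus $g$ which satisfy the Periodicity Conditions~\ref{periodicity} and have $\tau$ purely imaginary.
\end{lem}

\begin{proof}
The curve \eqref{eq:Sigma} is $\eta^2=\lambda a(\lambda)$ with $a(\lambda)=\prod_{j=1}^g(x_j\lambda-\lambda^2-1)$. Since $2<x_1<\dots<x_g$, this polynomial has $2g$ distinct positive roots. For $|\lambda|=1$ we have $\lambda+\lambda^{-1}\in[-2,2]$, so $\lambda^{-g}a(\lambda)=A(\lambda+\lambda^{-1})>0$. This is condition (1) of Definition~\ref{def:data}.

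Define $q_\pm:\Sigma\to Y_\pm$ by $x=\lambda+\lambda^{-1}$ and
\[
(y_+,y_-)=
\begin{cases}
\lambda^{-(g+1)/2}\,\eta\cdot\bigl(1,\ i(\lambda-\lambda^{-1})\bigr)&\text{for $g$ odd},\\
\lambda^{-(g+2)/2}\,\eta\cdot\bigl(1+\lambda,\ i(1-\lambda)\bigr)&\text{for $g$ even}.
\end{cases}
\]
Substitution shows that $y_\pm^2=R_\pm(x)$ and that
\begin{equation}\label{eq:sym}
(x,y_\pm)\circ\sigma=(x,-y_\pm),\qquad (x,y_\pm)\circ\rho=(\bar x,\bar y_\pm).
\end{equation}
Choose a positive integer $N$ with $N\phi(p)\in\Z^g$, and set
\[
\Theta=N\,q_+^*\Omega_+,\qquad\Psi=N\,q_-^*\Omega_- .
\]
The preimage of $\infty$ under $q_\pm$ is $\{P_0,P_\infty\}$. The maps $q_\pm$ are unramified there, because $x$ has a double pole at each of $P_0$, $P_\infty$ and $\infty$. This gives condition (2). Condition (3) follows from \eqref{eq:sym}, as $B_\pm$ is real. For condition (4), note that
\[
\tau^2=\lim_{x\to\infty}\frac{B_-^2R_+}{B_+^2R_-}.
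\]
The numerator and denominator are real polynomials of the same degree $2g+1$, and they have opposite signs for $x>x_g$. So $\tau^2<0$, and $\tau$ is non-zero and purely imaginary.

Finally, consider a path in $\Sigma\setminus\{P_0,P_\infty\}$ which either is closed or has both endpoints over $\{1,-1\}$. Its images under $q_\pm$ are period paths, so by Lemma~\ref{lem:paths} the integrals of $\Theta$ and $\Psi$ along it are integers. Fix $\xi_0\in\Sigma$ over $\lambda=1$. Then
\[
\mu(\xi)=\exp\Bigl(2\pi i\int_{\xi_0}^{\xi}\Theta\Bigr),\qquad
\nu(\xi)=\exp\Bigl(2\pi i\int_{\xi_0}^{\xi}\Psi\Bigr)
\]
are single-valued and equal $1$ at the four points over $\lambda=\pm1$. The products $\mu\,\sigma^*\mu$ and $\nu\,\sigma^*\nu$ are constant by condition (3), and they equal $1$ at $\xi_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:period} and the Inverse Function Theorem, $\phi$ is an open map with discrete fibres. Hence $\phi^{-1}(\Q^g)$ is a countable dense subset of $M_g$, and in particular it is infinite. For each $p$ in this set, Lemma~\ref{lem:tori} and Theorem~\ref{thm:Hitchin} show that the genus $g$ curve $\Sigma(p)$ is the spectral curve of a linearly full minimal immersion of a rectangular torus into $S^3$. Distinct points $p$ give distinct sets of branch points, and so distinct spectral curves.
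\end{proof}

For example, let $g=1$ and write $x_1=r+r^{-1}$ with $r>1$. Then $B_+$ is constant and
\[
\phi_1=\frac{\sqrt{x_1-2}}{\sqrt{x_1+2}-\sqrt{x_1-2}}=\frac{r-1}{2},
\]
so we obtain the curves branched over $0,r^{-1},r,\infty$ with $r$ rational.

\end{document}
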